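# Points on Computable Surfaces

Claude

*Autonomous unpublished manuscript*

The Besicovitch–Federer structure theorem of geometric measure theory recognizes rectifiable sets by their shadows. This result, proven in the plane by Besicovitch (1939) and in all dimensions by Federer (1947), says that a set of finite $m$-dimensional measure in $\mathbb R^n$ has two parts. One is covered by countably many Lipschitz surfaces, and the other is missed by almost every $(n-m)$-dimensional plane.

In this paper we prove a computable extension of the structure theorem that speaks about a single point on a single plane. Our extension, the *computable structure theorem*, says that a point on a Martin-Löf random $(n-m)$-plane lies on a computable $m$-dimensional Lipschitz surface if and only if some total decoder specifies the point to within $2^{-r}$ using $mr+O(1)$ bits. Gu, Lutz, and Mayordomo characterized the points on computable rectifiable curves geometrically, and they showed that information content alone does not characterize these points. Our theorem shows that information content does characterize them on every random hyperplane, and that the same holds for surfaces of every dimension. The $O(1)$ cannot be replaced by any computable function increasing to infinity. The proof does not use the classical structure theorem, and it yields that theorem by relativization.

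## 1 Introduction

If a ray of light is sent through space at random, what simple things can it hit? This paper answers a precise form of this question by proving a computable extension of the structure theorem of geometric measure theory.

Fix integers $1\le m<n$. A *computable Lipschitz $m$-surface* is the range of a computable Lipschitz function $f:[0,1]^m\to\mathbb R^n$. We write $\mathrm{CLS}_m$ for the union of all such surfaces, and RCC for the union of all computable curves of finite length. A point of $\mathrm{CLS}_m$ is cheap to describe, since $mr+O(1)$ bits of its parameter locate it to within $2^{-r}$. Does every point that is this cheap to describe lie on such a surface?

Gu, Lutz, and Mayordomo [6] considered this possibility for curves and refuted it. The points of the four-corner Cantor set have descriptions of length $r+O(1)$, but its random points are not in RCC. Their characterization of RCC is instead geometric. It asks for a computable system of thin cylinders, and it rests on the analyst's traveling salesman theorem of Jones [8] and Okikiolu [15], which is a theorem about curves only. Rettinger and Zheng [16] and McNicholl [14] later showed that small changes in the definition of a computable curve change the set of points covered.

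Description length has since become a tool for studying fractal dimension, through the point-to-set principle of J. Lutz and N. Lutz [10] and such applications as the projection theorems of N. Lutz and Stull [11]. That work measures information to within $o(r)$ bits, which is too coarse to distinguish a surface from a fractal of the same dimension. The classical theorem that makes this distinction is the following. A set is *purely $m$-unrectifiable* if it meets every Lipschitz image of $[0,1]^m$ in a set of $m$-dimensional Hausdorff measure $\mathcal H^m$ zero.

**Theorem 1.1.** *(Besicovitch [1], Federer [5]; see [13, Chapter 18]). Let $E\subseteq\mathbb R^n$ be a Borel set with $\mathcal H^m(E)<\infty$. Then $E$ is purely $m$-unrectifiable if and only if almost every $(n-m)$-plane misses $E$.*

To make this a theorem about individual points, we replace "almost every plane" by "every Martin-Löf random plane", and we replace finiteness of measure by a bound on monotone description length.

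**Definition.** A *decoder* is a Turing machine $F$ that reads an infinite binary sequence from left to right and prints a nested sequence of closed rational cubes in $\mathbb R^n$.

1. $F$ is *total* if, on every input, it prints cubes of arbitrarily small side.
2. $\mathrm{Km}^F_r(x)$ is the least length of a string $p$ such that $F$, having read only $p$, prints a cube that contains $x$ and has side at most $2^{-r}$.
3. A point $x$ is *$m$-compressible* if there is a total decoder $F$ such that $\mathrm{Km}^F_r(x)\le mr+O(1)$ for infinitely many $r$.

**Definition.** A *computable Lipschitz $m$-graph* is a set $\{L(u,g(u))\mid u\in\mathbb R^m\}$, where $g:\mathbb R^m\to\mathbb R^{n-m}$ is computable and Lipschitz and $L$ is an invertible rational matrix. The point $L(u,g(u))$ is a *random point* of this graph if $u$ is Martin-Löf random.

We can now state the computable structure theorem.

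**Theorem 1.2.** *Let $x\in\mathbb R^n$ lie on a Martin-Löf random $(n-m)$-plane. The following conditions are equivalent.*

*(a) $x$ lies on a computable Lipschitz $m$-graph.*

*(b) $x\in\mathrm{CLS}_m$.*

*(c) There is a total decoder $F$ such that $\mathrm{Km}^F_r(x)\le mr+O(1)$ for all $r$.*

*(d) $x$ is $m$-compressible.*

*(e) There is a computable measure $\mu$ such that $\limsup_{\rho\to0}\mu(B(x,\rho))/\rho^m>0$.*

*If $m=1$, these conditions are also equivalent to*

*(f) $x\in\mathrm{RCC}$.*

Condition (d) says nothing about lines, flatness, or connectedness, and it concerns only a sequence of precisions that may be very sparse. It nevertheless produces a computable Lipschitz graph through the point. In particular, on a random hyperplane, nothing is gained by allowing a computable rectifiable curve to cross or retrace itself.

Theorem 1.2 says nothing about points that lie on no random plane, and by the example of [6] it cannot be extended to all of them. The points that it does capture are exactly the typical points of computable graphs.

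**Corollary 1.3.** *A point of $\mathbb R^n$ is a random point of some computable Lipschitz $m$-graph if and only if it is $m$-compressible and lies on a Martin-Löf random $(n-m)$-plane.*

The theorem also shows that a computable measure cannot hide its rectifiable part on uncomputable surfaces.

**Corollary 1.4.** *Let $\mu$ be a computable measure that is absolutely continuous with respect to $\mathcal H^m$. Then $\mu(\Gamma\setminus\mathrm{CLS}_m)=0$ for every Lipschitz image $\Gamma$ of $[0,1]^m$, computable or not.*

The proof of Theorem 1.2 relativizes to every oracle, and the relativized theorem implies the hard ("only if") direction of Theorem 1.1. We cannot argue in the other direction. Theorem 1.1 discards null sets of points and planes that are not given effectively, and the surfaces it provides need not be computable. We therefore give a direct proof, which treats all $m$ and $n$ at once and does not reduce to a special case as the proofs of Federer [5] and White [17] do.

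Two geometric ideas in the proof come from earlier work. Martikainen and Orponen [12] controlled the mass in cones by the densities of projections. Dąbrowski [2, 3] developed this for irregular sets of directions, passing to intervals in which the good directions have high density, in his quantitative Besicovitch theorem for Ahlfors regular planar sets. Lemma 4.2 is a pointwise statement in this spirit. The covering of a box by two cones in section A.3 is Federer's (see [13, Lemma 15.14]).

## 2 Planes, Measures, and Computability

Let $k=n-m$, and write points of $\mathbb R^n$ as $(u,v)\in\mathbb R^m\times\mathbb R^k$. We use the maximum norm on vectors and on the entries of matrices, so $|Av|\le k|A||v|$ for an $m\times k$ matrix $A$. The ball $B(x,\rho)$ is an open cube, and $\overline B(x,\rho)$ is its closure. The Lebesgue measure of a set $S$ is $|S|$. The letters $c$ and $C$ denote positive constants that depend only on $n$ and may change from line to line.

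Computability of real functions is as in [6]. An open set is *c.e.* if it is the union of a computably enumerable family of rational balls, and its complement is then *effectively closed*. A function $t$ with values in $[0,\infty]$ is *lower semicomputable* if the sets $\{t>q\}$ are c.e. open, uniformly in rational $q$.

A *computable measure* is a finite Borel measure $\mu$ of compact support for which $\int\varphi\,d\mu$ is computable, uniformly in the computable function $\varphi$. Integrating a lower semicomputable function of several variables against $\mu$ in one variable gives a lower semicomputable function of the others. Thus $\mu$ can be approximated from below on c.e. open sets and from above on effectively closed sets. We write
$$\Theta^*(\mu,x)=\limsup_{\rho\to0}\frac{\mu(B(x,\rho))}{\rho^m}.$$

A point $x$ is *$\mu$-random* if there is no uniformly c.e. sequence of open sets $U_i\ni x$ with $\mu(U_i)=O(2^{-i})$. Equivalently, $t(x)<\infty$ for every lower semicomputable $t$ with $\int t\,d\mu<\infty$ [4, 7]. A point is (Martin-Löf) *random* if it is random for Lebesgue measure on a rational ball containing it.

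For an $m\times k$ matrix $A$ and $b\in\mathbb R^m$, let
$$\pi_A(u,v)=u-Av,\qquad P(A,b)=\pi_A^{-1}(b).$$
Almost every $k$-plane has the form $P(A,b)$, and we call $A$ its *slope*. A *random plane* is a plane $P(A,b)$ for which $(A,b)$ is random. Invertible rational matrices carry random planes to random planes, because they act on $(A,b)$ by birational maps over $\mathbb Q$, and these are computable diffeomorphisms near each random point.

Finally, the maximal density of $\mu$ along the plane of slope $A$ through $x$ is
$$M\mu(x,A)=\sup_{\delta>0}\ \delta^{-m}\mu\{w\mid |\pi_A(w-x)|<\delta\}.$$

## 3 The Set $\mathrm{CLS}_m$

We show here that three features of Theorem 1.2 are necessary: the randomness of the plane, the bounded error term, and the totality of the decoder.

**Example 3.1.** A total decoder for the four-corner Cantor set reads two bits each time it shrinks its square by a factor of 4, so every point of this set is 1-compressible. Its random points are not in RCC [6, Example 3.1]. Hence the random plane cannot be omitted.

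**Theorem 3.2.** *Let $h:\mathbb N\to\mathbb N$ be computable, nondecreasing, and unbounded. Every random $k$-plane contains a point $x\notin\mathrm{CLS}_m$ such that, for some total decoder $F$ and all $r$,*
$$\mathrm{Km}^F_r(x)\le mr+h(r)+O(1).$$

*Proof.* Let $P(A,b)$ be random, and let $f:[0,1]^m\to\mathbb R^n$ be computable and Lipschitz. The image $\mu$ of Lebesgue measure under $f$ is computable, and $\mu(B(w,\rho))/\rho^m$ is bounded away from 0 for $w$ in the range of $f$ and $\rho\le1$. By Lemma A.1 with $t=1$, the set $\{w\mid|\pi_Aw-b|<\delta\}$ has $\mu$-measure $O(\delta^m)$. The plane therefore meets the range of $f$ in a finite set, and it meets $\mathrm{CLS}_m$ in a countable set.

Choose a computable sequence of positive integers with $r_{i+1}\ge r_i+2$ and $h(r_i)\ge i$. Consider the uncountably many points $(Av+b,v)$ with $v=(\sum_ie_i2^{-r_i},0,\dots,0)$ and $e_i\in\{0,1\}$. A total decoder that prints dyadic cubes handles them all. It reads $O(1)$ bits for the integer part, then $m$ bits at each level, and one more bit at each level $r_i$. $\square$

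**Example 3.3.** Let $m=1$ and $n=2$. Kučera and Terwijn [9] constructed an uncomputable c.e. set $S$ of positive integers such that every random point is random relative to $S$. Let $v=\sum_{i\in S}2^{-i}$, let $\Omega$ be Chaitin's halting probability, and let $x=(\Omega,v)$.

For large $r$, the first $r$ bits of $\Omega$ decide $S\cap[1,r]$, so some decoder $F$, not total, has $\mathrm{Km}^F_r(x)\le r+O(1)$. If $A$ is chosen so that $(A,\Omega)$ is random, then $(A,\Omega-Av)$ is random relative to $S$. Hence $x$ lies on a random line.

Suppose that $x\in\mathrm{RCC}$. By Theorem 1.2 and Corollary 1.3, $v=\gamma(y)$ for some computable $\gamma:\mathbb R\to\mathbb R$ and some random $y$. The set $\gamma^{-1}(v)$ is effectively closed relative to $S$ and contains $y$, so it has positive measure. Then $v$ is an atom of a computable measure and hence is computable, which is false. Thus the totality of the decoder cannot be omitted.

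## 4 The Computable Structure Theorem

This section derives our results from four lemmas, whose proofs appear in the appendix. The main task is to show that (e) implies (a).

We are given only one plane through $x$. The first step turns it into many planes along which $\mu$ has bounded density.

**Lemma 4.1.** *Let $\mu$ be a computable measure with $\Theta^*(\mu,x)>0$, and let $x$ lie on a random $k$-plane. Then $x$ is $\mu$-random, and $\{A\mid M\mu(x,A)<\infty\}$ has positive Lebesgue measure.*

The second step turns this set of slopes, which may be nowhere dense, into a solid cone that is nearly empty at all small scales. This step uses no computability and has no exceptional points.

**Lemma 4.2.** *Let $\mu$ be a finite Borel measure, and assume that $\{A\mid M\mu(x,A)<\infty\}$ has positive measure. Then there is a number $N$ with the following property. For every $\epsilon>0$ there are a rational matrix $A_1$ with $|A_1|\le N$ and a rational $\alpha\in(0,1]$ such that, for all sufficiently small $\rho$,*
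$$\mu\big(x+\{(u,v)\mid |u-A_1v|\le\alpha|v|,\ |v|\le\rho\}\big)<\epsilon(\alpha\rho)^m.$$

A change of coordinates turns this cone into the standard cone
$$X(x,\rho)=x+\{(u,v)\mid |u|\le|v|\le\rho\}.$$
Classically, one would now collect the points whose cones are nearly empty and show that almost all of them lie on Lipschitz graphs. We cannot discard a null set, because $x$ might belong to it. Instead we show that the density at a $\mu$-random point with a nearly empty cone cannot fall from high to low infinitely often. This places $x$ in an effectively closed Lipschitz graph, which we then extend to a computable one.

**Lemma 4.3.** *There is a constant $c_0>0$, depending only on $n$, with the following property. Let $\mu$ be a computable measure, let $x$ be $\mu$-random, and let $\theta$ and $\epsilon$ be positive rationals with $\Theta^*(\mu,x)>\theta$ and $\epsilon\le c_0\theta$. If $\mu(X(x,\rho))<\epsilon\rho^m$ for all sufficiently small $\rho$, then $x$ lies on the graph of a computable Lipschitz function $g:\mathbb R^m\to\mathbb R^k$.*

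The last lemma is needed because a computable curve of finite length need not have a computable Lipschitz parametrization.

**Lemma 4.4.** *Let $m=1$. If $x\in\mathrm{RCC}$ lies on a random hyperplane, then $\Theta^*(\mu,x)>0$ for some computable measure $\mu$.*

*Proof of Theorem 1.2.* It is clear that (a) implies (b) and that (c) implies (d). To see that (b) implies (c), let $x$ be in the range of the computable Lipschitz function $f$. The decoder reads $mr$ bits as a dyadic subcube $Q$ of $[0,1]^m$ and prints a cube of radius $D2^{-r}$ about a $2^{-r}$-approximation of the image of the center of $Q$. For a large constant $D$, these cubes are nested and contain $f(Q)$.

If (d) holds, let $\mu$ be the distribution of the point that $F$ specifies on a fair-coin input. Then $\mu$ is computable and $\mu(B(x,2^{1-r}))\ge2^{-\mathrm{Km}^F_r(x)}$, so (e) holds.

Now assume (e). By Lemma 4.1, $x$ is $\mu$-random and Lemma 4.2 applies. With $N$ as in Lemma 4.2, choose positive rationals $\theta<\Theta^*(\mu,x)/(1+kN)^m$ and $\epsilon\le c_0\theta$. Let $A_1$ and $\alpha$ be given by Lemma 4.2, and let $T(u,v)=(u-A_1v,\alpha v)$. The image $\mu'$ of $\mu$ under $T$ is computable, $Tx$ is $\mu'$-random, and $\mu'(X(Tx,\rho))<\epsilon\rho^m$ for all small $\rho$. Since $T$ is $(1+kN)$-Lipschitz, we have $\Theta^*(\mu',Tx)>\theta$. Lemma 4.3 now gives (a), with $L=T^{-1}$.

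When $m=1$, (b) implies (f) trivially, and (f) implies (e) by Lemma 4.4. $\square$

*Proof of Corollary 1.3.* If $x$ is $m$-compressible and lies on a random plane, then $x=L(u,g(u))$ by Theorem 1.2. Let $\mu$ be the image of Lebesgue measure on a rational ball containing $u$ under $y\mapsto L(y,g(y))$. Then $\Theta^*(\mu,x)>0$, so $x$ is $\mu$-random by Lemma 4.1. The first $m$ coordinates of $L^{-1}$ carry $\mu$ back to Lebesgue measure and $x$ to $u$, so $u$ is random.

Conversely, let $x=L(u,g(u))$ with $u$ random. Then $x$ is $m$-compressible, as above, and we may assume that $L$ is the identity. By van Lambalgen's theorem [4], there are arbitrarily small $A$ for which $(A,u)$ is random. For small $A$, the map $y\mapsto y-Ag(y)$ shrinks distances by a factor of at most 2. On this range of $A$, the computable map $(A,y)\mapsto(A,y-Ag(y))$ therefore carries Lebesgue measure to a measure of density at most $2^m$, so it preserves randomness. Thus $P(A,u-Ag(u))$ is a random plane through $x$. $\square$

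*Proof of Corollary 1.4.* Since $\mathcal H^m(\Gamma)<\infty$, we have $\Theta^*(\mu,x)>0$ for $\mu$-almost every $x\in\Gamma$ [13, Theorem 6.9]. Let $Z=\{x\in\Gamma\setminus\mathrm{CLS}_m\mid\Theta^*(\mu,x)>0\}$. Every random plane misses $Z$, so $\mathcal H^m(Z)=0$ by the easy direction of Theorem 1.1. Hence $\mu(Z)=0$. $\square$

To recover the hard direction of Theorem 1.1, let $E$ be a purely $m$-unrectifiable Borel set of finite measure, which we may assume is bounded. Let $\mu$ be the restriction of $\mathcal H^m$ to $E$, and choose an oracle that computes $\mu$. A plane that is random relative to this oracle can meet $E$ only where $\Theta^*(\mu,\cdot)=0$ or on one of countably many Lipschitz graphs. These points form an $\mathcal H^m$-null subset of $E$ [13, Theorem 6.2], and almost every plane misses such a set.

## A Technical Appendix

We use two standard covering facts. From a finite family of balls one can select disjoint balls such that every ball of the family lies in the triple of a selected ball of at least its radius. From any family of balls of bounded radii one can select disjoint balls whose fivefold enlargements cover the family.

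### A.1 Random Planes

**Lemma A.1.** *Let $(A_0,b_0)$ be random, let $K$ be a rational ball containing $A_0$, and let $\mu$ be a computable measure. Let $t(w,A)$ be lower semicomputable, with $\int_K\int t\,d\mu\,dA<\infty$. Then*
$$t^*(A,b)=\sup_{\delta>0}\ \delta^{-m}\int_{|\pi_Aw-b|<\delta}t(w,A)\,d\mu(w)$$
*is finite at $(A_0,b_0)$. Moreover, $t(x,A_0)<\infty$ for every $x\in P(A_0,b_0)$ with $\Theta^*(\mu,x)>0$.*

*Proof.* The supremum may be taken over rational $\delta$, so $t^*$ is lower semicomputable. For fixed $A$ it is, up to a constant factor, the Hardy–Littlewood maximal function of a measure on $\mathbb R^m$ of mass $\int t(w,A)\,d\mu(w)$. The weak-type inequality gives
$$\big|\{(A,b)\mid A\in K,\ t^*(A,b)>2^i\}\big|\le C2^{-i}\int_K\int t\,d\mu\,dA.$$
These sets form a Martin-Löf test, so $t^*(A_0,b_0)<\infty$.

Now suppose that $t(x,A_0)>q$. Then $t(\cdot,A_0)>q$ on $B(x,\rho)$ for all small $\rho$, and every $w$ in this ball satisfies $|\pi_{A_0}w-b_0|<(1+k|A_0|)\rho$. Hence
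$$t^*(A_0,b_0)\ge\frac{q\,\Theta^*(\mu,x)}{(1+k|A_0|)^m},$$
which bounds $q$. $\square$

*Proof of Lemma 4.1.* Let $P(A_0,b_0)$ be a random plane through $x$, and let $K$ be as above. Applying Lemma A.1 to functions $t$ that do not depend on $A$ shows that $x$ is $\mu$-random. Applying it to $t=1$ shows that $M\mu(x,A_0)<\infty$.

Let $\varphi(s)=\max\{0,\min\{1,2-s\}\}$, and define
$$\Phi_j(w,A)=\max_{0\le i\le j}\ 2^{im}\int\varphi\big(2^i|\pi_A(w'-w)|\big)\,d\mu(w').$$
These functions are uniformly computable and nondecreasing in $j$, and $\sup_j\Phi_j$ is finite exactly where $M\mu$ is finite. Fix an integer $\lambda>\sup_j\Phi_j(x,A_0)$, and let
$$\gamma_j=\varphi(\Phi_j/\lambda),\qquad a_j(w)=2^{-j}+\int_K\gamma_j(w,A)\,dA,\qquad t(w,A)=\sup_j\frac{\gamma_j(w,A)}{\sqrt{a_j(w)}}.$$
Then $t$ is lower semicomputable.

Fix $w$, and group the indices $j$ according to the integer $i$ for which $4^{-i-1}<a_j(w)\le4^{-i}$. Since $\gamma_j$ is nonincreasing in $j$, the supremum over group $i$ is at most $2^{i+1}$ times the first $\gamma_j$ of that group. Its integral over $K$ is thus at most $2^{i+1}4^{-i}$. Also, $i$ is bounded below, because $a_j\le1+|K|$. Hence $\int_Kt(w,A)\,dA$ is bounded independently of $w$.

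Lemma A.1 now gives $t(x,A_0)<\infty$. Since $\gamma_j(x,A_0)=1$ for all $j$, this means that $\lim_ja_j(x)>0$. So $\lim_j\gamma_j(x,A)>0$ on a set of positive measure, and $\sup_j\Phi_j(x,A)\le2\lambda$ on this set. $\square$

### A.2 Cones

*Proof of Lemma 4.2.* Translate so that $x=0$. Choose $\lambda>0$ so that $G=\{A\mid M\mu(0,A)\le\lambda\}$ has positive measure. The set $G$ is closed, because $M\mu(0,\cdot)$ is lower semicontinuous. Since $G\ne\emptyset$, we have $\mu(\{0\})=0$. Fix a Lebesgue density point $A^*\in G$, and let $N=|A^*|+1$.

Let $\eta>0$. Choose a rational $\alpha\le1$ and a rational $A_1$ with $|A_1-A^*|<\alpha$, taking $\alpha$ so small that the ball $J=B(A_1,4\alpha)$ satisfies
$$|B(A_1,8\alpha)\setminus G|\le\eta|J|.$$
For $j\ge0$, let $\rho_j=2^{-j}$, and let $\mu_j$ be the restriction of $\mu$ to $\{\rho_j/2<|v|\le\rho_j\}$. Define
$$f_{j,\delta}(A)=\delta^{-m}\mu_j\{|u-Av|<\delta\},\qquad a_j=(\alpha\rho_j)^{-m}\mu_j\{|u-A_1v|\le\alpha|v|\}.$$
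The $\mu_j$ are restrictions to disjoint sets, so
$$\sum_j\int_{J\cap G}f_{j,\delta}\le\lambda|J|.\tag{1}$$

We next estimate the integrals of $f_{j,\delta}$ over balls. Fix $(u,v)$ with $\rho_j/2<|v|\le\rho_j$, and choose $i$ with $|v_i|=|v|$. When the other columns of $A$ are fixed, the condition $|u-Av|<\delta$ says that column $i$ lies in a certain cube of radius $\delta/|v|$.

Let $I=B(A',\beta)$, where $A'\in G$ and $\delta\le\beta\rho_j$. The condition holds on at most a fraction $(2\delta/(\beta\rho_j))^m$ of $I$, and it holds nowhere on $I$ unless $|u-A'v|<(k+1)\beta\rho_j$. The points $(u,v)$ satisfying this last inequality have measure at most $\lambda((k+1)\beta\rho_j)^m$. By Fubini's theorem,
$$\int_If_{j,\delta}\le C\lambda|I|.\tag{2}$$

For a bound in the other direction, let $|u-A_1v|\le\alpha|v|$ and $\delta\le\alpha\rho_j$. If the other columns of $A$ are within $\alpha/k$ of those of $A_1$, then the cube for column $i$ has radius less than $2\alpha$, and its center is within $2\alpha$ of column $i$ of $A_1$. The condition thus holds on at least a fraction $c(\delta/(\alpha\rho_j))^m$ of $J$, so
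$$\int_Jf_{j,\delta}\ge c\,a_j|J|\qquad\text{whenever }\delta\le\alpha\rho_j.\tag{3}$$

We claim that, for all $j$ and $\delta$,
$$\int_{J\setminus G}f_{j,\delta}\le C\lambda\eta|J|.\tag{4}$$
For $A\in J\setminus G$, let $A'$ be a nearest point of $G$, and let $s(A)=|A-A'|$. Then $0<s(A)<5\alpha$. If $s(A)\le\delta/\rho_j$, then
$$f_{j,\delta}(A)\le\delta^{-m}\mu\{|u-A'v|<(k+1)\delta\}\le C\lambda,$$
so these $A$ contribute at most $C\lambda\eta|J|$. For the remaining $A$, the balls $B(A,s(A)/2)$ lie in $B(A_1,8\alpha)\setminus G$. Select disjoint ones whose fivefold enlargements cover them all. Each enlargement lies in the corresponding ball $B(A',4s(A))$, to which (2) applies. The selected balls have total measure at most $\eta|J|$, so (4) follows.

Let $S$ be any finite set of indices, and take $\delta$ so small that (3) holds for all $j\in S$. By (1), (3), and (4),
$$\sum_{j\in S}a_j\le C\lambda+C\lambda\eta\cdot\#S.$$
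Hence $a_j\le2C\lambda\eta$ for all but finitely many $j$. For small $\rho$, the cone in the statement therefore has measure at most
$$\sum_{\rho_j<2\rho}a_j(\alpha\rho_j)^m\le C\lambda\eta(\alpha\rho)^m.$$
It suffices to choose $\eta<\epsilon/(C\lambda)$. $\square$

### A.3 The Construction

*Proof of Lemma 4.3.* Let $\rho_0$ be a power of 2 such that $\mu(X(x,\rho))<\epsilon\rho^m$ for all $\rho\le\rho_0$. Call a point $w$ *clear down to $\rho$* if
$$\mu(X(w,2^{-j}))<\epsilon2^{-jm}\quad\text{for every integer }j\text{ with }\rho\le2^{-j}\le\rho_0.$$
For rational $\rho>0$, these points form a c.e. open set that contains $x$. Each of them satisfies $\mu(X(w,s))\le2^m\epsilon s^m$ for all $s\in[\rho,\rho_0]$.

**Step 1: Two cones cover a box.** For $w=(u,v)$ and $h>0$, let
$$Y(w,h)=\overline B(u,h/4)\times\overline B(v,2h).$$
Suppose that $w'=(u',v')$ satisfies $|v'-v|=h$ and $|u'-u|\le h/8$. The first coordinate of any point of $Y(w,h)$ is within $3h/8$ of both $u$ and $u'$. Its second coordinate is within $3h$ of both $v$ and $v'$, and it is at distance at least $h/2$ from one of them. Hence $Y(w,h)\subseteq X(w,3h)\cup X(w',3h)$. If both points are clear down to $h$, and $3h\le\rho_0$, it follows that
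$$\mu(Y(w,h))\le C\epsilon h^m.\tag{5}$$

**Step 2: Light balls with clear centers have little total mass.** Call a ball $B(w,\rho)$ *light* if $w$ is clear down to $\rho$ and $\mu(\overline B(w,3\rho))<45^m\epsilon\rho^m$. Let $B(w_p,\rho_p)$ be finitely many disjoint light balls inside a ball of radius $3R$, where $18R\le\rho_0$. We claim that
$$\mu\Big(\bigcup_pB(w_p,3\rho_p)\Big)\le C\epsilon R^m.\tag{6}$$

Write $w_p=(u_p,v_p)$. Let $h_p$ be the largest of $\rho_p$ and the numbers $|v_q-v_p|$ for which $|u_q-u_p|\le|v_q-v_p|/8$. Then $h_p\le6R$. We first check that
$$\mu(Y(w_p,h_p))\le C\epsilon h_p^m.$$
If $h_p=\rho_p$, this holds because the box lies in $\overline B(w_p,3\rho_p)$. Otherwise $h_p$ is attained by some $q\ne p$, and $h_p=|w_q-w_p|\ge\rho_p+\rho_q$ by disjointness. Both $w_p$ and $w_q$ are then clear down to $h_p$, so (5) applies.

Apply the finite covering fact to the balls $B(u_p,h_p/100)$ in $\mathbb R^m$. This assigns each index $q$ to a selected index $p$ with $h_q\le h_p$ and $|u_q-u_p|\le3h_p/100$. The selected balls are disjoint and lie in a ball of radius $4R$, so
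$$\sum_{p\text{ selected}}h_p^m\le CR^m.$$

Consider the indices $q$ assigned to a given $p$. They satisfy $\rho_q\le h_q\le h_p$. They also satisfy $|v_q-v_p|\le h_p$, since a larger value would contradict the definition of $h_p$. At most $C$ of them have $\rho_q\ge h_p/100$, because their balls are disjoint and lie in $B(w_p,2h_p)$. Each of these has $\mu(B(w_q,3\rho_q))\le C\epsilon h_p^m$. For all the others, $B(w_q,3\rho_q)\subseteq Y(w_p,h_p)$. The indices assigned to $p$ thus contribute at most $C\epsilon h_p^m$, and (6) follows.

**Step 3: The density at $x$ is bounded below.** We show that
$$\mu(B(x,s))\ge9^m\epsilon s^m\quad\text{for all sufficiently small }s.\tag{7}$$
A *dip* is a rational triple $(w,R,\rho)$ such that $0<\rho<R\le\rho_0/18$, $\mu(B(w,R))>\theta R^m$, and $B(w,\rho)$ is light. The set of dips is c.e. Let $U_0=\mathbb R^n$, and let $U_{i+1}$ be the union of the balls $B(w,\rho)$ over all dips with $\overline B(w,R)\subseteq U_i$. By compactness, the sets $U_i$ are uniformly c.e. open.

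Take any finite set of the dips that define $U_{i+1}$. From their large balls, select disjoint balls $B_l$, of radii $R_l$, such that every large ball lies in the triple of some $B_l$. Then $\sum_lR_l^m\le\mu(U_i)/\theta$. From their small balls, select disjoint balls whose triples cover all the small balls. Each selected small ball lies in the triple of some $B_l$. Applying (6) for each $l$, and then exhausting the dips, we obtain
$$\mu(U_{i+1})\le C\epsilon\,\mu(U_i)/\theta\le\mu(U_i)/2,$$
provided that $c_0$ is small enough. Since $x$ is $\mu$-random, it does not lie in every $U_i$.

Suppose that (7) fails and that $x\in U_i$. Choose a rational $R\le\rho_0/18$ with $\overline B(x,R)\subseteq U_i$ and $\mu(B(x,R))>\theta R^m$. Choose $s<R$ with $\mu(B(x,s))<9^m\epsilon s^m$, and choose a rational $\rho\in(s/5,s/4)$. Then $B(x,\rho)$ is light. All these conditions are open in the center, so they still hold when $x$ is replaced by a sufficiently close rational point $w$. Hence $x\in U_{i+1}$. By induction $x$ lies in every $U_i$, and this contradiction proves (7).

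**Step 4: An effectively closed graph.** Let $s_0\le\rho_0$ be a positive rational such that (7) holds for all $s<s_0$. Let $D$ be a closed rational cube that contains $x$ and has side less than $s_0/2$. Write $X^\circ$ for the interior of $X$, and let $E$ be the set of all $w\in D$ such that
$$\mu(X^\circ(w,s))\le\epsilon s^m\quad\text{and}\quad\mu(\overline B(w,s))\ge9^m\epsilon s^m\qquad\text{for all }s\in(0,s_0).$$
It suffices to test rational $s$, so $E$ is effectively closed. Also, $x\in E$.

Suppose that $w=(u,v)$ and $w'=(u',v')$ are points of $E$ with $h=|v-v'|>8|u-u'|$. Then $\overline B(w,h/4)\subseteq X^\circ(w',2h)$, so $9^m\epsilon(h/4)^m\le\epsilon(2h)^m$, which is false. Hence
$$|v-v'|\le8|u-u'|\qquad\text{for all }(u,v),(u',v')\in E.\tag{8}$$

**Step 5: Computing the function.** In stage $j$, list the closed dyadic cubes of side $2^{-j}$ that meet $D$, and delete cubes as they are found to miss $E$. Stop when the set $E_j$ of centers of the remaining cubes satisfies
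$$|v-v'|\le8|u-u'|+9\cdot2^{-j}\qquad\text{for all }(u,v),(u',v')\in E_j.$$
This happens eventually, by (8) and compactness. Working in each of the $k$ coordinates separately, let
$$g_j(u)=\min_{(u',v')\in E_j}\big(v'+8|u-u'|\big).$$
This function is 8-Lipschitz. Every point of $E$ is within $2^{-j-1}$ of a point of $E_j$, so $|g_j(u)-v|\le14\cdot2^{-j}$ for all $(u,v)\in E$.

The $g_j$ need not converge away from $E$, so we limit their motion. Let $\tilde g_0=g_0$, and in each coordinate let
$$\tilde g_{j+1}=\operatorname{median}\big(\tilde g_j-21\cdot2^{-j},\ g_{j+1},\ \tilde g_j+21\cdot2^{-j}\big).$$
The $\tilde g_j$ are uniformly computable and 8-Lipschitz, and $|\tilde g_{j+1}-\tilde g_j|\le21\cdot2^{-j}$. They therefore converge to a computable 8-Lipschitz function $g$. If $(u,v)\in E$, then $|g_{j+1}(u)-g_j(u)|\le21\cdot2^{-j}$ for all $j$, so $\tilde g_j(u)=g_j(u)$ by induction, and $g(u)=v$. In particular, $x$ lies on the graph of $g$. $\square$

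### A.4 Curves

*Proof of Lemma 4.4.* Let $x=f(\tau)$, where $f:[0,1]\to\mathbb R^n$ is computable and has length $\ell<\infty$. For each closed dyadic interval $I\subseteq[0,1]$, with halves $I'$ and $I''$, let
$$s(I)=\operatorname{diam}f(I)+|I|,\qquad e(I)=\frac{s(I')+s(I'')-s(I)}{s(I)}.$$
These numbers are uniformly computable, and $e(I)\ge0$. The sum of $s(I)$ over the intervals of any one length is at most $\ell+1$. By telescoping, $\sum_Ie(I)s(I)\le\ell+1$.

Let $t(A,b)$ be the sum of $e(I)$ over all $I$ for which $P(A,b)$ meets $B(f(\min I),2s(I))$. This function is lower semicomputable. For $A$ in a bounded set, the values of $b$ for which $I$ is counted form an interval of length $O(s(I))$. Hence $t$ is locally integrable, and it is finite at the random hyperplane through $x$. If $I_0\supset I_1\supset\cdots$ are dyadic intervals containing $\tau$, with $|I_r|=2^{-r}$, it follows that
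$$H=\prod_r\big(1+e(I_r)\big)<\infty.$$

Now give $[0,1]$ the mass $s([0,1])$, and recursively divide the mass of each interval $I$ between its halves in the ratio $s(I'):s(I'')$. This defines a computable measure on $[0,1]$, and its image $\mu$ under $f$ is computable. The mass given to $I_r$ is
$$s(I_r)\prod_{i<r}\big(1+e(I_i)\big)^{-1}\ge s(I_r)/H.$$
Since $f(I_r)\subseteq B(x,s(I_r))$ and $s(I_r)\to0$, we have $\Theta^*(\mu,x)\ge1/H$. $\square$
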